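\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ii{\mathrm{i}}
\newcommand\Zi{\ZZ[\ii]}
\newcommand\ve{\varepsilon}
\newcommand\ov{\overline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem*{notat}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{The density of cyclic quadrilaterals with integer vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of translation classes of asymmetric cyclic quadrilaterals with
integer vertices and diameter at most $R$ is shown to be $\gg R^2(\log R)^8$
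and $O(R^{2+2/11+\ve})$, which improves the exponent $2+18/29$ of Huxley and
Konyagin.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

Identify $\ZZ^2$ with the ring $\Zi$ of Gaussian integers. By a
\emph{cyclic quadrilateral} we mean a set of four distinct points of $\Zi$
that lie on a circle. It is called \emph{symmetric} if its vertices can be
split into two pairs that span parallel chords, so that it is an isosceles
trapezium, and \emph{asymmetric} otherwise. Any three non-collinear integer
points lie on a circle, and the subject of this paper is how often such a
circle passes through a fourth.

This question was studied by Huxley and Konyagin \cite{HK}. Let $P_4(R)$
be the number of translation classes of cyclic quadrilaterals with
circumradius at most $R$. They proved that
\begin{equation}\label{eq:HK}
P_4(R)=\kappa R^3+O(R^{2+18/29+\ve}),\qquad
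\kappa:=\frac{32(3+\sqrt2)\,\zeta(3/2)L(3/2,\chi)}{21\,\zeta(3)},
\end{equation}
for any $\ve>0$, where $\chi$ is the non-principal character modulo $4$.
The main term comes from the trapezia, which are easily parametrised. The
difficulty lies with the counting function
$$
N(R):=\#\left\{\begin{array}{l}
\text{translation classes of asymmetric cyclic}\\
\text{quadrilaterals with diameter at most $R$}
\end{array}\right\}.
$$
When one vertex is placed at the origin, concyclicity is expressed by the
vanishing of a quartic form in six variables. The trapezia and the collinear
quadruples lie on accumulating subvarieties of this hypersurface. Once they
are removed, the philosophy of Manin's conjecture \cite{FMT} suggests that
\begin{equation}\label{eq:conj}
N(R)=R^{2+o(1)}.
\end{equation}

The strongest upper bound that we know of in the literature is
$N(R)\ll R^{2+18/29+\ve}$. As observed by Ghosal, Goenka and Keevash
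\cite[\S4]{GGK}, this is what the argument of \cite{HK} gives when the
circumradius is replaced by the diameter. It is the arithmetic input to recent
work \cite{GG,GGGKKP,GGK} on the no-four-on-a-circle problem of Erd\H{o}s and
Purdy. In the other direction, the circles with integer centre already
carry $\gg R^2(\log R)^7$ classes of quadrilaterals. Lower bounds of this type
for polygons with any number of vertices can be found in the work of
Plunkett-Levin \cite{PL}.

Our main result lowers the excess over the exponent in \eqref{eq:conj} from
$18/29=0.620\ldots$ to $2/11=0.181\ldots$.

\begin{theorem}\label{t:upper}
For any $\ve>0$ and $R\geq1$ we have $N(R)\ll R^{2+2/11+\ve}$.
\end{theorem}

We also show that circles whose centres have large denominator contribute a
further logarithm. Let $P_4^*(R)$ be the contribution to $P_4(R)$ from the
asymmetric quadrilaterals, so that $P_4^*(R)\leq N(2R)$.

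\begin{theorem}\label{t:lower}
For all sufficiently large $R$ we have $P_4^*(R)\gg R^2(\log R)^8$.
\end{theorem}

These results sharpen \eqref{eq:HK} and show that its error term is ultimately
positive. They also sharpen \cite[Theorem 1.3]{GGK}, according to which the
grid $\{1,\ldots,n\}^2$ contains $\gamma n^5+O(n^{4+18/29+\ve})$ cyclic
quadrilaterals, for an explicit constant $\gamma>0$.

\begin{cor*}
For any $\ve>0$ and all sufficiently large $R$ we have
$$
R^2(\log R)^8\ll P_4(R)-\kappa R^3\ll R^{2+2/11+\ve}.
$$
Furthermore, the grid $\{1,\ldots,n\}^2$ contains
$\gamma n^5+O(n^{4+2/11+\ve})$ cyclic quadrilaterals.
\end{cor*}

Let us describe the proof of Theorem \ref{t:upper}. As in \cite{HK}, it starts
from unique factorisation in $\Zi$. In \S\ref{s:par} we factor each side and
diagonal as
$$
z_i-z_j=g_kg_lr_{ij}a_{ij},
$$
where $\{i,j,k,l\}=\{1,2,3,4\}$, the $r_{ij}$ are rational integers and
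$a_{kl}=\ov{a_{ij}}$. The extraction of the $g_i$ is the passage to the
universal torsor of the quintic del Pezzo surface, as used by de la Bret\`eche
\cite{dlB} over $\QQ$. The remaining structure records that the cross-ratio
of four concyclic points is real.

Suppose that $|g_kg_l|$ has order $G$ and that $|a_{ij}|$ has order $A$. In
\S\ref{s:count} we fibre the set of solutions in several ways, so that each
fibre leads to a lattice point problem in the plane. The volume terms always
add up to about $R^2$, and the loss comes from the fibres that are expected to
be empty. In the critical range the resulting terms are
\begin{equation}\label{eq:three}
R^4/G^4,\qquad RAG^2,\qquad R^3/A^3.
\end{equation}
The first arises from fixing the cross-ratio. The second arises from fixing a
common factor of the areas of the four triangles spanned by the vertices. The
third arises from eliminating the $a_{ij}$, which turns out to leave the
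torsor equation of Cayley's cubic surface, as studied by Heath-Brown
\cite{HB-cayley}. The three terms in \eqref{eq:three} cannot all exceed
$R^{24/11}$. The device of counting each point on the cheapest of several
fibrations is a familiar one for conic bundle surfaces. It appears in the work
of Heath-Brown \cite{HB-cubic} on cubic surfaces, and in the work of de la
Bret\`eche and Browning \cite{BB}, following Salberger, on quartic del Pezzo
surfaces.

We do not prove \eqref{eq:conj}, whose upper bound remains open. The terms in
\eqref{eq:three} are all equal to $R^{24/11}$ when $A=R^{3/11}$ and
$G=R^{5/11}$, and any further progress along these lines requires a new
estimate near this point.

\begin{notat}
We write $\ii=\sqrt{-1}$ and let $\NN$ be the set of positive integers. In
\S\S\ref{s:par}--\ref{s:count} the letters $i,j,k,l$ stand for $1,2,3,4$ in an
arbitrary order. An element of a free $\ZZ$-module $\Lambda$ is
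\emph{primitive} if it does not lie in $p\Lambda$ for any rational prime $p$.
A primitive Gaussian integer is a primitive element of $\Zi$. Implied
constants may depend on $\ve$, whose value may change from line to line. We
make free use of the divisor bound in $\ZZ$ and $\Zi$, by which a non-zero
element of modulus $R^{O(1)}$ has $O(R^\ve)$ divisors.
\end{notat}

\section{Technical results}\label{s:tech}

Most of our lattice point counting rests on the following form of a lemma of
Heath-Brown \cite[Lemma 2]{HB-sqf}. For a free $\ZZ$-module $\Lambda$ of rank
$2$, let $\det_\Lambda(x,y)$ denote the determinant of $x,y\in\Lambda$ with
respect to a fixed basis.

\begin{lemma}\label{l:lattice}
Let $S$ be a set of primitive elements of $\Lambda$ such that
$|\det_\Lambda(x,y)|\leq\Delta$ for all $x,y\in S$. Then $\#S\ll1+\Delta$. In
particular, if $\Lambda\subset\RR^2$ is a lattice, then a parallelogram of area
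$V$ centred at the origin contains $O(1+V/\det\Lambda)$ primitive elements
of $\Lambda$.
\end{lemma}

\begin{proof}
If all the determinants vanish then $\#S\leq2$. Otherwise choose $x,y\in S$
for which $D=|\det_\Lambda(x,y)|$ is maximal. By Cramer's rule each element of
$S$ has the shape $sx+ty$ with $|s|,|t|\leq1$. Hence each of the $D$ cosets of
$\ZZ x+\ZZ y$ contains at most $9$ elements of $S$. For the last part we may
take $\Delta=V/\det\Lambda$.
\end{proof}

In order to compute the determinants of our lattices we need to know when a
product of Gaussian integers can have a rational factor.

\begin{lemma}\label{l:content}
Let $x_1,\ldots,x_m\in\Zi$ be non-zero, with $\gcd(x_s,\ov{x_t})=1$ whenever
$s\neq t$. Then any rational prime dividing $x_1\cdots x_m$ divides one of the
factors.
\end{lemma}

\begin{proof}
Let $p$ be such a prime and let $\pi\mid p$ be a Gaussian prime. Then $\pi$
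divides both the product and its conjugate. Thus $\pi\mid x_s$ and
$\pi\mid\ov{x_t}$ for certain $s,t$, which must be equal. It follows that $\pi$
and $\ov\pi$ both divide $\ov{x_s}$. The factors other than $x_s$ are therefore
coprime to $p$, whence $p\mid x_s$.
\end{proof}

Finally, suppose that $\mathbf b,\mathbf x,\mathbf y\in\Zi^3$, that the entries
of $\mathbf b$ are coprime, and that $\sum b_sx_s=\sum b_sy_s=0$. Then the
vector product of $\mathbf x$ and $\mathbf y$ is proportional to $\mathbf b$,
so that
\begin{equation}\label{eq:cross}
\mathbf x\times\mathbf y=\mu\mathbf b\quad\text{for some $\mu\in\Zi$.}
\end{equation}

\section{Parametrisation of the quadrilaterals}\label{s:par}

Let $N_1(R)$ be the number of translation classes of ordered quadruples
$(z_1,\ldots,z_4)$ that form an asymmetric cyclic quadrilateral of diameter at
most $R$, and whose differences have no common prime factor in $\Zi$. On
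moving $z_1$ to the origin and dividing by a greatest common divisor $\lambda$
of the differences, we find that
\begin{equation}\label{eq:N1}
N(R)\leq\sum_{\substack{\lambda\in\Zi\\0<|\lambda|\leq R}}N_1(R/|\lambda|).
\end{equation}
Since $\sum_{\lambda\neq0}|\lambda|^{-24/11}$ converges, it suffices to prove
Theorem \ref{t:upper} for $N_1(R)$. The following result provides the variables
with which we shall work.

\begin{lemma}\label{l:par}
For each quadruple counted by $N_1(R)$ there exist non-zero $g_i\in\Zi$,
non-zero $r_{ij}\in\ZZ$ and primitive $a_{ij}\in\Zi$ such that
\begin{equation}\label{eq:par}
z_i-z_j=g_kg_lr_{ij}a_{ij},\qquad r_{ji}=-r_{ij},\qquad
a_{ji}=a_{ij}=\ov{a_{kl}}.
\end{equation}
Writing $h_{ij}=r_{ij}a_{ij}$, they satisfy the equations
\begin{gather}
g_kh_{ij}+g_ih_{jk}+g_jh_{ki}=0,\label{eq:tri}\\
r_{12}r_{34}|a_{12}|^2-r_{13}r_{24}|a_{13}|^2+r_{14}r_{23}|a_{14}|^2=0,
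\label{eq:ptol}
\end{gather}
together with the conditions
\begin{equation}\label{eq:cop}
\gcd(g_i,g_j)=\gcd(g_i,h_{ij})=\gcd(h_{ij},h_{ik})=1.
\end{equation}
\end{lemma}

\begin{proof}
Let $g_l$ be a greatest common divisor of the differences between
$z_i,z_j,z_k$. All four points are congruent modulo any common factor of $g_k$
and $g_l$, so the $g_l$ are pairwise coprime. We may therefore write
$z_i-z_j=g_kg_lh_{ij}$, with $h_{ij}=-h_{ji}\in\Zi$. The three terms in
\eqref{eq:tri} are the sides of the triangle $z_iz_jz_k$ divided by $g_l$.
They have sum zero and no common factor, so they are pairwise coprime. This
gives \eqref{eq:tri} and \eqref{eq:cop}.

Dividing the identity
$$
(z_1-z_2)(z_3-z_4)-(z_1-z_3)(z_2-z_4)+(z_1-z_4)(z_2-z_3)=0
$$
by $g_1g_2g_3g_4$, we obtain $h_{12}h_{34}-h_{13}h_{24}+h_{14}h_{23}=0$. The
three products here are pairwise coprime by \eqref{eq:cop}. Their quotients are
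cross-ratios of concyclic points, up to sign, and so belong to
$\RR\cap\QQ(\ii)=\QQ$. Hence all three lie in $\eta\ZZ$ for a single unit
$\eta$. Replacing $g_1$ by $\eta g_1$ divides each of them by $\eta$, and so we
may assume that they are rational integers.

For $j\in\{2,3,4\}$ write $h_{1j}=r_{1j}a_{1j}$, with $r_{1j}\in\NN$ and
$a_{1j}$ primitive. Then the complementary factor $h_{kl}$ is a rational
multiple of the primitive element $\ov{a_{1j}}$, and hence an integer multiple
of it. This yields \eqref{eq:par} and \eqref{eq:ptol}.
\end{proof}

We call a system $(\mathbf g,\mathbf r,\mathbf a)$ \emph{admissible} if it
satisfies the conclusions of Lemma \ref{l:par} for some quadruple counted by
$N_1(R)$. The system determines the quadruple up to translation, and
admissibility is preserved when the indices are permuted. We next attach two
further integers to an admissible system. The asymmetry of the quadrilateral
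enters only through the non-vanishing of the second.

\begin{lemma}\label{l:cv}
For each admissible system there exist non-zero $c,v\in\ZZ$ such that
\begin{align}
c\,r_{ij}&=\im(g_i\ov{g_j}a_{jk}a_{jl}),\label{eq:c}\\
c\,v&=\im(\ov{g_1}\,\ov{g_2}g_3g_4a_{12}^2),\label{eq:cv}\\
v\,r_{12}&=|g_1|^2r_{23}r_{24}-|g_2|^2r_{13}r_{14},\label{eq:v1}\\
-v\,r_{34}&=|g_3|^2r_{14}r_{24}-|g_4|^2r_{13}r_{23}.\label{eq:v2}
\end{align}
\end{lemma}

\begin{proof}
Put $B_{ij}=g_i\ov{g_j}a_{jk}a_{jl}$. Then $B_{ji}=\ov{B_{ij}}$, so that
$\im(B_{ij})/r_{ij}$ is symmetric in $i$ and $j$. Let $u_1,u_2,u_3$ be the
three terms in \eqref{eq:tri}, in order. Since $\ov{a_{ki}}=a_{jl}$, we have
$$
\frac{\im(B_{ij})}{r_{ij}}=\frac{\im(u_2\ov{u_3})}{r_{ij}r_{jk}r_{ki}}.
$$
The right hand side is invariant under cyclic permutation of $i,j,k$, because
$u_1+u_2+u_3=0$. It is non-zero because $z_i,z_j,z_k$ are not collinear. Thus
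the six quotients $\im(B_{ij})/r_{ij}$ have a common value $c\neq0$, which is
an integer since $\gcd(r_{12},r_{13})=1$. This proves \eqref{eq:c}.

It follows that each $B_{ij}$ belongs to the ring $\ZZ+c\ii\ZZ$. If
$K=\ov{g_1}\,\ov{g_2}g_3g_4a_{12}^2$ then
$$
B_{31}B_{42}=|a_{14}|^2K,\qquad B_{41}B_{32}=|a_{13}|^2K.
$$
The integers $|a_{14}|^2=a_{14}a_{23}$ and $|a_{13}|^2=a_{13}a_{24}$ are
coprime by \eqref{eq:cop}. Hence $c\mid\im K$, and \eqref{eq:cv} defines an
integer $v$. Moreover
$$
\im\big((z_1-z_2)\ov{(z_3-z_4)}\big)=r_{12}r_{34}cv,
$$
which is non-zero since the two chords are not parallel.

By \eqref{eq:tri} we have $g_3h_{12}=g_2h_{13}-g_1h_{23}$ and
$g_4h_{12}=g_2h_{14}-g_1h_{24}$. Multiplying these together, and then by
$\ov{g_1}\,\ov{g_2}$, we obtain
$$
r_{12}^2K=|g_2|^2r_{13}r_{14}B_{21}+|g_1|^2r_{23}r_{24}B_{12}
-|g_1g_2|^2(h_{13}h_{24}+h_{14}h_{23}).
$$
The last term is real. Taking imaginary parts and dividing by $cr_{12}$ gives
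\eqref{eq:v1}. Finally, interchanging $(1,2)$ with $(3,4)$ fixes $c$ and
replaces $K$ by $\ov K$, and so transforms \eqref{eq:v1} into \eqref{eq:v2}.
\end{proof}

\section{Counting points in the fibres}\label{s:count}

By \eqref{eq:par} every variable in an admissible system has modulus in
$[1,R]$. We break these moduli into dyadic intervals, and let $M$ denote the
number of admissible systems for which
\begin{equation}\label{eq:box}
G_i\leq|g_i|<2G_i,\qquad\rho_{ij}\leq|r_{ij}|<2\rho_{ij},\qquad
A_{ij}\leq|a_{ij}|<2A_{ij}.
\end{equation}
Here $G_i$, $\rho_{ij}=\rho_{ji}$ and $A_{ij}=A_{ji}=A_{kl}$ are powers of $2$
in $[1,R]$. There are $O(R^\ve)$ such ranges, so our task is to show that
$M\ll R^{24/11+\ve}$. All systems in this section are understood to be
admissible and to satisfy \eqref{eq:box}. Define
$$
G:=(G_1G_2G_3G_4)^{1/2},\qquad A:=(A_{12}A_{13}A_{14})^{1/3},\qquad
C:=\frac{A^3G^2}{R},
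$$
and put $A_0:=\min\{A_{12},A_{13},A_{14}\}$. These quantities are unaffected by
permuting the indices. We may assume that $M\neq0$, in which case
\eqref{eq:par} gives
\begin{equation}\label{eq:size}
\rho_{ij}A_{ij}G_kG_l\leq R,\qquad
(\rho_{ij}\rho_{kl})^{1/2}\leq\frac{R}{A_{ij}G}.
\end{equation}

\subsection{Fixing the cross-ratio}

Our first estimate is efficient when $G$ is large.

\begin{lemma}\label{l:one}
We have $M\ll R^\ve(R^2+R^4/G^4)$.
\end{lemma}

\begin{proof}
Let $H$ be the geometric mean of the six numbers $\rho_{ij}A_{ij}$. The six
numbers $G_iG_j$ have geometric mean $G$, and so $H\leq R/G$ by
\eqref{eq:size}. The terms in \eqref{eq:ptol} are non-zero integers of orders
$\rho_{ij}\rho_{kl}A_{ij}^2$, and these three orders have product $H^6$. There
are $O(H^4)$ choices for the two terms of smallest order, and they determine
the third. The divisor bound therefore leaves $O(R^\ve H^4)$ choices for
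$(\mathbf r,\mathbf a)$.

Fix one of these, and choose $i,j$ such that
$G_iG_j/(\rho_{ij}A_{ij})\leq G/H$. If $\mathbf g$ and $\mathbf g'$ both
complete $(\mathbf r,\mathbf a)$ to a system, then \eqref{eq:cross},
\eqref{eq:tri} and \eqref{eq:cop} show that $h_{ij}\mid g_ig_j'-g_jg_i'$.
Distinct values of $g_i/g_j$ are thus at least $\rho_{ij}A_{ij}/(4G_j^2)$
apart. They lie in a disc of radius $2G_i/G_j$, so there are $O(1+G^2/H^2)$ of
them. The quotient $g_i/g_j$ determines the coprime pair $(g_i,g_j)$ up to a
unit, and then \eqref{eq:tri} determines $g_k$ and $g_l$. Hence
$M\ll R^\ve(H^4+H^2G^2)$, and the lemma follows from $H\leq R/G$.
\end{proof}

\subsection{Fixing the common factor of the areas}

The integer $c$ divides twice the area of each triangle $z_iz_jz_k$. Once it is
known, \eqref{eq:c} imposes congruence conditions on the remaining variables.
The next result measures their effect on the $a_{ij}$.

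\begin{lemma}\label{l:a}
Among the systems with given values of $\mathbf g$, $c$ and $a_{ij}$, the
variable $a_{ik}$ takes $O(1+A_{ik}^2/C)$ values.
\end{lemma}

\begin{proof}
By symmetry we may take $(i,j,k)=(1,2,3)$. Put $b=g_2\ov{g_3}a_{34}$ and
$b'=g_4\ov{g_1}a_{12}$, both of which are given. Then \eqref{eq:c} yields
$$
\im(ba_{13})=cr_{23},\qquad\im(b'a_{13})=cr_{41}.
$$
Thus $a_{13}$ is a primitive element of the lattice
$$
\Lambda=\{x\in\Zi:\ \im(bx)\equiv\im(b'x)\equiv0\bmod c\}.
$$
In view of \eqref{eq:cop} and the relation $a_{34}=\ov{a_{12}}$, Lemma
\ref{l:content} applies to the three factors of $b$, and also to those of $b'$.
A rational prime dividing $b$ therefore divides $g_2$ or $g_3$, while one
dividing $b'$ divides $g_1$ or $g_4$. So no rational prime divides both $b$ and
$b'$. For each prime power $p^e\mid c$ it follows that one of the linear forms
$\im(bx),\im(b'x)$ maps $\Zi$ onto $\ZZ/p^e\ZZ$. Hence $\det\Lambda\geq|c|$.

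Now $a_{13}$ lies in the rectangle given by $|\re(bx)|\leq2|b|A_{13}$ and
$|\im(bx)|\leq2|c|\rho_{23}$, whose area is $16|c|A_{13}\rho_{23}/|b|$. There
is a similar rectangle attached to $b'$. By Lemma \ref{l:lattice} the number of
values of $a_{13}$ is
$$
\ll1+\frac{A_{13}}{A_{12}}\min\Big\{\frac{\rho_{23}}{G_2G_3},
\frac{\rho_{14}}{G_1G_4}\Big\}
\leq1+\frac{A_{13}(\rho_{14}\rho_{23})^{1/2}}{A_{12}G}
\leq1+\frac{A_{13}R}{A_{12}A_{14}G^2},
$$
using \eqref{eq:size}. The final term is $A_{13}^2/C$.
\end{proof}

We shall apply this in two ways, according to whether $c$ is obtained from
\eqref{eq:cv} or from \eqref{eq:c}.

\begin{lemma}\label{l:two}
If $A_0^2\geq C$ then $M\ll R^{2+\ve}$.
\end{lemma}

\begin{proof}
There are $O(G^4A_{12}^2)$ choices for $\mathbf g$ and $a_{12}$. By
\eqref{eq:cv} these determine the non-zero integer $cv$, which leaves
$O(R^\ve)$ choices for $c$. Lemma \ref{l:a} gives $O(A_{13}^2/C)$ choices for
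$a_{13}$ and $O(A_{14}^2/C)$ for $a_{14}$, and \eqref{eq:c} then determines
$\mathbf r$. Hence $M\ll R^\ve G^4A^6/C^2=R^{2+\ve}$.
\end{proof}

\begin{lemma}\label{l:three}
We have $M\ll R^\ve(1+A^3/R)(R^2+RAG^2)$.
\end{lemma}

\begin{proof}
After permuting the indices we may suppose that $A_{12}\geq A$ and
$G_1G_2\leq G$. There are $O((G_1G_2A_{13}A_{14})^2)$ choices for
$g_1,g_2,a_{13},a_{14}$. These determine $a_{23}$ and $a_{24}$, and hence the
non-zero integer $cr_{12}$, by \eqref{eq:c}. This leaves $O(R^\ve)$ choices
for $c$.

We proceed to count the values of $m=g_3\ov{g_4}$. Put $b=a_{14}a_{24}$, which
is primitive by Lemma \ref{l:content}, since $\gcd(a_{14},a_{13})=1$. The
lattice $\Lambda=\{x\in\Zi:c\mid\im(bx)\}$ thus has determinant $|c|$. It
contains $m$, since \eqref{eq:c} gives $\im(bm)=cr_{34}$. If we had
$m\in p\Lambda$ for a rational prime $p$, then $p$ would divide both
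$g_3\ov{g_4}$ and $r_{34}$, contrary to \eqref{eq:cop}. So $m$ is a primitive
element of $\Lambda$. It lies in the rectangle given by
$|\re(bx)|\leq4|b|G_3G_4$ and $|\im(bx)|\leq2|c|\rho_{34}$. By Lemma
\ref{l:lattice} and \eqref{eq:size}, the number of values of $m$ is
$$
\ll1+\frac{G_3G_4\rho_{34}}{A_{13}A_{14}}
\leq1+\frac{G_3G_4}{G_1G_2}\cdot\frac R{A^3}.
$$
Each of them arises from $O(R^\ve)$ pairs $(g_3,g_4)$. Altogether there are
$$
\ll R^\ve(A_{13}A_{14})^2G^2(1+R/A^3)
$$
choices for $(\mathbf g,c,a_{13},a_{14})$. Lemma \ref{l:a} gives
$O(1+A_{12}^2/C)$ choices for $a_{12}$, after which \eqref{eq:c} determines
$\mathbf r$. We conclude that
$$
M\ll R^\ve A^6G^2\Big(1+\frac R{A^3}\Big)\Big(\frac1{A_{12}^2}+\frac1C\Big)
\leq R^\ve\Big(1+\frac{A^3}R\Big)RA^3G^2\Big(\frac1{A^2}+\frac1C\Big),
$$
which is the required bound.
\end{proof}

\subsection{Reduction to Cayley's cubic surface}

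Eliminating $v$ between \eqref{eq:v1} and \eqref{eq:v2} produces the equation
$$
|g_1|^2r_{23}r_{24}r_{34}-|g_2|^2r_{13}r_{14}r_{34}
+|g_3|^2r_{12}r_{14}r_{24}-|g_4|^2r_{12}r_{13}r_{23}=0,
$$
which does not involve $\mathbf a$. Up to signs this is the torsor equation for
Cayley's cubic surface, where variables like $v$ also play a role
\cite{HB-cayley}. Our coprimality conditions are weaker than those imposed
there, and so we will count its solutions directly. First we bound the number
of systems that lie above a given solution.

\begin{lemma}\label{l:fibre}
For any ordering $i,j,k,l$ of the indices, the number of systems with given
$\mathbf g$ and $\mathbf r$ is
$$
\ll1+\frac{A_{ij}A_{ik}}{\rho_{jk}G_iG_l}.
$$
\end{lemma}

\begin{proof}
We may suppose that there is at least one such system
$(\mathbf g,\mathbf r,\mathbf a)$. Let $\Lambda$ be the $\ZZ$-module of families
$\mathbf x=(x_{ij})$ of Gaussian integers that satisfy
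$$
x_{ji}=x_{ij}=\ov{x_{kl}},\qquad
g_kr_{ij}x_{ij}+g_ir_{jk}x_{jk}+g_jr_{ki}x_{ki}=0
$$
for all orderings of the indices. Every $\mathbf a$ that we have to count is a
primitive element of $\Lambda$.

Suppose that $\mathbf x\in\Lambda$ has $x_{12}=0$. The equation for the triple
$(1,2,3)$ and the conjugate of the equation for $(1,2,4)$ become
$$
g_2r_{13}x_{13}=g_1r_{23}x_{23},\qquad
\ov{g_1}r_{24}x_{13}=\ov{g_2}r_{14}x_{23}.
$$
By \eqref{eq:v1} this linear system has determinant $\pm vr_{12}\neq0$. Hence
$x_{13}=x_{23}=0$, and so $\mathbf x=\mathbf0$. The map
$\mathbf x\mapsto x_{12}$ is therefore injective, and $\Lambda$ has rank at
most $2$. The lemma is trivial when the rank is $1$, so we assume that it
is $2$.

Let $\mathbf x,\mathbf y\in\Lambda$. Each of the four defining equations has
coprime coefficients, by \eqref{eq:cop}. Applying \eqref{eq:cross} to the
equation that omits the index $l$, we obtain $\mu_l\in\Zi$ such that
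\begin{equation}\label{eq:minor}
x_{ij}y_{ik}-x_{ik}y_{ij}=\pm\mu_lg_ir_{jk}
\end{equation}
for each ordering $i,j,k$ of the other three indices. The conjugate of the left
hand side is $x_{lk}y_{lj}-x_{lj}y_{lk}=\pm\mu_ig_lr_{jk}$, whence
\begin{equation}\label{eq:mu}
\mu_lg_i=\pm\ov{\mu_i}\,\ov{g_l}\qquad(i\neq l).
\end{equation}
The three numbers $g_i$ with $i\neq l$ are coprime, and it follows that
$\ov{g_l}\mid\mu_l$.

Now fix the ordering in the statement. We have shown that
$$
\psi(\mathbf x,\mathbf y):=
\frac{x_{ij}y_{ik}-x_{ik}y_{ij}}{r_{jk}g_i\ov{g_l}}
$$
is an alternating $\ZZ$-bilinear form on $\Lambda$ with values in $\Zi$. Thus
$\psi=\psi_0\det_\Lambda$ for some $\psi_0\in\Zi$. If $\psi_0=0$ then, by
\eqref{eq:mu}, all of the minors \eqref{eq:minor} vanish identically. Taking
$\mathbf x=\mathbf a$, the six quotients of the entries of $\mathbf y$ by those
of $\mathbf a$ then have a common value. This value is rational, since
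$y_{34}/a_{34}$ is the conjugate of $y_{12}/a_{12}$. But then
$\Lambda\subset\QQ\mathbf a$, contrary to our assumption on the rank. Hence
$|\psi_0|\geq1$, and any two of the elements to be counted satisfy
$$
|{\det}_\Lambda(\mathbf a,\mathbf a')|\leq|\psi(\mathbf a,\mathbf a')|
\leq\frac{8A_{ij}A_{ik}}{\rho_{jk}G_iG_l}.
$$
The result now follows from Lemma \ref{l:lattice}.
\end{proof}

This leads to our last estimate, which is efficient when $A$ is large.

\begin{lemma}\label{l:four}
We have $M\ll R^\ve(1+A_0^2/C)(R^2+R^3/A^3)$.
\end{lemma}

\begin{proof}
After permuting the indices we may suppose that $A_{12}=A_0$ and
$G_1G_2\leq G$. By \eqref{eq:size} we have
$$
\sigma:=(\rho_{13}\rho_{14}\rho_{23}\rho_{24})^{1/2}\leq
\sigma_0:=\frac{R^2}{A_{13}A_{14}G^2}=\frac{RA_0}C.
$$
Choose $g_1,g_2,r_{13},r_{14},r_{23},r_{24}$. By \eqref{eq:v1} these determine
the non-zero integer $vr_{12}$, which leaves $O(R^\ve)$ choices for $v$ and
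$r_{12}$. Put $\delta=\gcd(r_{14}r_{24},r_{13}r_{23})$. By \eqref{eq:v2} the
vector $(|g_3|^2,|g_4|^2)$ belongs to the lattice
$$
\Lambda=\{(s,t)\in\ZZ^2:\ v\mid sr_{14}r_{24}-tr_{13}r_{23}\},
$$
which has determinant at least $|v|/\delta$. It is a primitive element of
$\Lambda$, since otherwise some prime would divide both $|g_3|^2$ and $r_{34}$,
contrary to \eqref{eq:cop}. It lies in the parallelogram
$$
|s|\leq4G_3^2,\qquad|sr_{14}r_{24}-tr_{13}r_{23}|\leq2|v|\rho_{34},
$$
of area $O(|v|\rho_{34}G_3^2/(\rho_{13}\rho_{23}))$. If we use the condition
$|t|\leq4G_4^2$ in place of the condition on $s$, then the area becomes
$O(|v|\rho_{34}G_4^2/(\rho_{14}\rho_{24}))$. The smaller of the two areas is
$O(|v|\rho_{34}G_3G_4/\sigma)$. Lemma \ref{l:lattice} therefore gives
$O(1+\delta\rho_{34}G_3G_4/\sigma)$ choices for $(|g_3|^2,|g_4|^2)$. Each of
these determines $r_{34}$ and arises from $O(R^\ve)$ pairs $(g_3,g_4)$.

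It follows from \eqref{eq:cop} that
$\delta\leq\gcd(r_{14},r_{23})\gcd(r_{13},r_{24})$. Since
$$
\sum_{x\leq X,\ y\leq Y}\gcd(x,y)\leq\sum_{d\leq X}\frac{XY}{d}\ll XY\log2X,
$$
the sum of $\delta$ over $r_{13},r_{14},r_{23},r_{24}$ is $O(R^\ve\sigma^2)$.
Recall that $G_1G_2\leq G$, and that $G_1G_2\rho_{34}\leq R/A_0$ by
\eqref{eq:size}. The number of choices for $(\mathbf g,\mathbf r)$ is therefore
\begin{equation}\label{eq:base}
\begin{split}
\ll R^\ve(G_1G_2)^2(\sigma^2+\sigma\rho_{34}G_3G_4)
&\leq R^\ve\sigma G^2\Big(\sigma_0+\frac R{A_0}\Big)\\
&=R^\ve\frac\sigma{\sigma_0}\cdot\frac{R^3}{A^3}\Big(1+\frac{A_0^2}C\Big).
\end{split}
\end{equation}

We now apply Lemma \ref{l:fibre} with $\{j,k\}$ equal to each of $\{1,3\}$,
$\{1,4\}$, $\{2,3\}$ and $\{2,4\}$, noting that $A_{ij}A_{ik}=A^3/A_{jk}$. The
least of the four resulting fractions is at most their geometric mean. Hence
the number of choices for $\mathbf a$ is
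$$
\ll1+\frac{A^3}{G(\sigma A_{13}A_{14})^{1/2}}
=1+\frac{A^3}R\Big(\frac{\sigma_0}\sigma\Big)^{1/2}
\leq\frac{\sigma_0}{\sigma}\Big(1+\frac{A^3}R\Big).
$$
Multiplying this by \eqref{eq:base} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{t:upper}}

If $A_0^2\geq C$ then $M\ll R^{2+\ve}$ by Lemma \ref{l:two}. If $A_0^2<C$ and
$A^3\geq R$ then the same bound follows from Lemma \ref{l:four}. In the
remaining case we have $A_0^2<C$ and $A^3<R$, and Lemmas \ref{l:one},
\ref{l:three} and \ref{l:four} combine to give
$$
M\ll R^{2+\ve}+R^\ve\min\Big\{\frac{R^4}{G^4},\,RAG^2,\,\frac{R^3}{A^3}\Big\}.
$$
The minimum is at most
$$
\Big(\frac{R^4}{G^4}\Big)^{3/11}(RAG^2)^{6/11}
\Big(\frac{R^3}{A^3}\Big)^{2/11}=R^{24/11}.
$$
Summing over the dyadic ranges we obtain $N_1(R)\ll R^{24/11+\ve}$. In view of
\eqref{eq:N1}, this establishes Theorem \ref{t:upper}.

\section{The lower bound}\label{s:lower}

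In this section we prove Theorem \ref{t:lower} by constructing quadrilaterals
on circles whose centres have a prescribed denominator $q$. Let $w\geq38$ be a
constant, to be fixed below, and let $P=\prod_{p\leq w}p$. Throughout the
section $S$ runs over the seven non-empty subsets of $\{2,3,4\}$. Let
$q\leq R^{1/100}$ be a positive integer coprime to $P$, and for each $S$ let
$Y_S$ be a power of $2$ in $[R^{1/20},R^{1/10}]$. We consider Gaussian integers
$\beta_S$ and $\lambda$ subject to the following conditions:
\begin{enumerate}
\item\label{i:size} $Y_S\leq|\beta_S|<2Y_S$ and $\beta_S\equiv1\bmod P$;
\item\label{i:cong} $\gcd(\beta_S,q)=1$, and
$\prod_{S\ni j}\beta_S\equiv\prod_{S\ni j}\ov{\beta_S}\bmod q$ for $j=2,3,4$;
\item\label{i:cop} the $\beta_S$ are primitive and have pairwise coprime norms;
\item\label{i:lam} $\gcd(\lambda,q)=1$ and $0<|\lambda|\leq qR/\prod_S(2Y_S)$.
\end{enumerate}
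For $1\leq j\leq4$ we put
$$
u_j:=\lambda\prod_{S\not\ni j}\beta_S\prod_{S\ni j}\ov{\beta_S},\qquad
z_j:=\frac{u_j-u_1}q.
$$

\begin{lemma}\label{l:construct}
The points $z_1,\ldots,z_4$ form an asymmetric cyclic quadrilateral with
circumradius at most $R$. Each translation class arises from at most $24$
choices of $q$, $(\beta_S)$ and $\lambda$.
\end{lemma}

\begin{proof}
By \eqref{i:cong} the $z_j$ belong to $\Zi$. They lie on the circle with centre
$-u_1/q$ and radius $|u_1|/q\leq R$. Each $\beta_S$ is primitive with odd norm,
so \eqref{i:cop} shows that the fourteen non-units $\beta_S,\ov{\beta_S}$ are
pairwise coprime. On considering the sets $S$ with one element, we see that the
three quotients
\begin{equation}\label{eq:quot}
\frac{u_j}{u_1}=\prod_{S\ni j}\frac{\ov{\beta_S}}{\beta_S}\qquad(j=2,3,4)
\end{equation}
are multiplicatively independent. Hence the $u_j$ are distinct and
$u_1u_j\neq u_ku_l$ whenever $\{j,k,l\}=\{2,3,4\}$. Since
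$(u_k-u_l)/\ov{(u_k-u_l)}=-u_ku_l/|u_1|^2$ for any $k\neq l$, the latter
condition says that the quadrilateral is asymmetric.

The translation class of the ordered quadruple determines the vectors $u_j/q$
from the centre to the vertices. As $\gcd(u_1,q)=1$, it determines $q$ and the
$u_j$. Now $\beta_S$ is made up of those prime powers that occur in the
denominator of \eqref{eq:quot} precisely when $j\in S$. Thus $\beta_S$ is
determined up to a unit, and hence exactly, by \eqref{i:size}. This determines
$\lambda$ as well.
\end{proof}

We must now count the available parameters. Write $\varphi^*(q)=\varphi(q)/q$,
where $\varphi$ is Euler's function.

\begin{lemma}\label{l:many}
Let $w$ be a sufficiently large constant and let $R$ be sufficiently large.
Then, uniformly in $q$ and $(Y_S)$, there are $\gg R^2\varphi^*(q)^{19}/q$
choices of $(\beta_S)$ and $\lambda$ satisfying \eqref{i:size}--\eqref{i:lam}.
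\end{lemma}

\begin{proof}
The group $(\Zi/q\Zi)^*$ has order at least $\varphi(q)^2$. As $q$ is odd, its
subgroup $U$ of elements of norm $1$ has order
$q\prod_{p\mid q}(1-\chi(p)/p)\leq q/\varphi^*(q)$. The vectors $(\beta_S)$
modulo $q$ that satisfy \eqref{i:cong} form the kernel of a homomorphism from
$((\Zi/q\Zi)^*)^7$ to $U^3$. There are consequently at least
$q^{11}\varphi^*(q)^{17}$ of them. Together with the congruence in
\eqref{i:size}, each one confines every $\beta_S$ to an invertible residue class
modulo $Q=qP$.

Fix these classes. In this paragraph all implied constants are independent of
$w$. The number of $\beta_S$ in its class with $Y_S\leq|\beta_S|<2Y_S$ has order
$Y_S^2/Q^2$. If $d\in\Zi$ is coprime to $Q$, then the proportion of them that
are divisible by $d$ is $O(|d|^{-2}+Q^2/Y_S^2)$. If \eqref{i:cop} fails then
there is a rational prime $p\nmid Q$ which either divides some $\beta_S$, or
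divides the norms of two of them, say $\beta_S$ and $\beta_T$. For given $S$,
the first alternative occurs for a proportion
$$
\ll\sum_{w<p\leq2Y_S}\Big(\frac1{p^2}+\frac{Q^2}{Y_S^2}\Big)
\ll\frac1w+\frac{Q^2}{Y_S}
$$
of the vectors. In the second alternative each of $\beta_S,\beta_T$ is
divisible by a Gaussian prime above $p$. With $Y=\min\{Y_S,Y_T\}$, this occurs
for a proportion
$$
\ll\sum_{w<p\leq4Y^2}\Big(\frac1p+\frac{Q^2}{Y^2}\Big)^2
\ll\frac1w+\frac{Q^4}{Y^2}.
$$
Since $Q^2/Y_S\leq P^2R^{-3/100}$, we can fix $w$ so that \eqref{i:cop} holds
for at least half of the vectors, once $R$ is large enough.

There are thus $\gg q^{-3}\varphi^*(q)^{17}\prod_SY_S^2$ choices for
$(\beta_S)$. The upper bound for $|\lambda|$ in \eqref{i:lam} is
$\gg qR^{3/10}$, so there are $\gg\varphi^*(q)^2q^2R^2\prod_SY_S^{-2}$ choices
for $\lambda$. The lemma follows on taking the product.
\end{proof}

There are $\gg(\log R)^7$ choices for $(Y_S)$. Lemmas \ref{l:construct} and
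\ref{l:many} therefore give
$$
P_4^*(R)\gg R^2(\log R)^7
\sum_{\substack{q\leq R^{1/100}\\\gcd(q,P)=1}}\frac{\varphi^*(q)^{19}}q.
$$
Using the inequality $\varphi^*(q)^{19}\geq1-19\sum_{p\mid q}1/p$, we see that
the sum over $q$ is at least
$$
\Big(1-19\sum_{p>w}\frac1{p^2}\Big)
\sum_{\substack{q\leq R^{1/100}\\\gcd(q,P)=1}}\frac1q\gg\log R.
$$
This completes the proof of Theorem \ref{t:lower}.

\section{The main term}\label{s:main}

The symmetric quadrilaterals were counted in \cite{HK} and \cite{GGK}. The
corollary requires these counts with small error terms, and so we include a
short derivation.

\begin{lemma}\label{l:trap}
For $R\geq2$ we have $P_4(R)-P_4^*(R)=\kappa R^3+O(R^2\log R)$. For $n\geq2$ the
grid $\{1,\ldots,n\}^2$ contains $\gamma n^5+O(n^4\log n)$ symmetric cyclic
quadrilaterals.
\end{lemma}

\begin{proof}
A symmetric quadrilateral has just one pair of parallel chords unless it is a
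rectangle. The sides of a rectangle are integer multiples of $\xi$ and $\ii\xi$
for some primitive $\xi$, so there are $O(R^2\log R)$ classes of rectangles with
diameter $O(R)$. We may therefore count trapezia with a marked pair of parallel
sides.

Let $\xi$ run over the primitive Gaussian integers up to sign. A marked
trapezium in the direction $\xi$ has a unique translate with vertices
$0,\ell_1\xi,z,z+\ell_2\xi$, where $\ell_1,\ell_2\in\NN$ and $\im(z\ov\xi)>0$.
It is cyclic exactly when the midpoints of the marked sides differ by a real
multiple of $\ii\xi$, which means that
$$
2z=(\ell_1-\ell_2+\ii\ell_3)\xi
$$
for some $\ell_3\in\NN$. The condition $z\in\Zi$ confines
$\boldsymbol\ell=(\ell_1,\ell_2,\ell_3)$ to a sublattice of $\ZZ^3$ of index
$\nu_\xi$, where $\nu_\xi=4$ if $|\xi|^2$ is odd and $\nu_\xi=2$ otherwise. The
circumradius is at most $R$ if and only if $|\xi|\boldsymbol\ell/R$ belongs to
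the bounded semi-algebraic set
$$
\mathcal B=\{2t(\sin\theta_1,\sin\theta_2,\cos\theta_1-\cos\theta_2):
0<t\leq1,\ 0<\theta_1<\theta_2<\pi\}.
$$
This parametrisation is injective and its Jacobian has modulus
$8t^2(\cos\theta_1-\cos\theta_2)$, whence $\vol(\mathcal B)=32/3$. Only
directions with $|\xi|\leq2R$ occur, and Davenport's lemma \cite{Dav} shows
that each contributes
$$
\frac{32R^3}{3\nu_\xi|\xi|^3}+O\Big(\frac{R^2}{|\xi|^2}\Big).
$$
The error terms add up to $O(R^2\log R)$, and extending the sum of the main
terms to all $\xi$ costs $O(R^2)$. Now
$\sum_\xi|\xi|^{-3}=2\zeta(3/2)L(3/2,\chi)/\zeta(3)$, and the primitive
elements of even norm are $1+\ii$ times those of odd norm. The leading constant
is therefore
$$
\frac{32}3\cdot\frac{2\zeta(3/2)L(3/2,\chi)}{\zeta(3)}\cdot
\frac{2^{-2}+2^{-5/2}}{1+2^{-3/2}}=\kappa.
$$

Turning to the grid, a trapezium of horizontal extent $X$ and vertical extent
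$Y$ has $\max\{0,n-X\}\max\{0,n-Y\}$ translates in $\{1,\ldots,n\}^2$. This
weight has the shape $n^2F_\xi(|\xi|\boldsymbol\ell/n)$, where the functions
$F_\xi:\RR_{\geq0}^3\to[0,1]$ are Lipschitz and of bounded support, uniformly
in $\xi$. Only directions with $|\xi|\leq2n$ occur, and each contributes
$$
\frac{n^5}{\nu_\xi|\xi|^3}\int F_\xi+O\Big(\frac{n^4}{|\xi|^2}\Big).
$$
Summing as before gives $\gamma'n^5+O(n^4\log n)$ for a constant $\gamma'$. The
grid contains at most $n^2N(2n)=o(n^5)$ asymmetric cyclic quadrilaterals, by
Theorem \ref{t:upper}, and so $\gamma'=\gamma$.
\end{proof}

The first assertion of the corollary follows on combining Lemma \ref{l:trap}
with Theorems \ref{t:upper} and \ref{t:lower} and the inequality
$P_4^*(R)\leq N(2R)$. The second follows from Lemma \ref{l:trap} and the bound
$n^2N(2n)\ll n^{4+2/11+\ve}$.

\end{document}
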